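# Magneto-dissipative surface waves on ferrofluids: Exact dispersion relation and a sign test of mesoscopic versus hydrodynamic theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mesoscopic theory of Shliomis and the hydrodynamic theory of Liu disagree on how a straining flow drives the magnetization of a ferrofluid out of equilibrium. They correspond to the values $\lambda=0$ and $\lambda=1$ of a transport coefficient. Müller and Engel compared them for surface waves in a normal field at low frequency and found the difference too small to be measured. We solve the linear surface wave problem for a deep, linearly magnetizable fluid in closed form, for any $\lambda$, viscosity, field direction and dynamic susceptibility. The magnetic damping of weakly damped waves is proportional to $(\lambda-\lambda_c)^2$, where $\lambda_c=\chi/(2+\chi)$ and $\chi$ is the static susceptibility. This corrects the earlier results for both theories. In an oblique field, the stray field above a standing wave is elliptically polarized. For Debye relaxation its sense of rotation is fixed by the sign of $\lambda-\lambda_c$ at every frequency and viscosity. Since $0<\lambda_c<1$, the two theories predict opposite senses of rotation.

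## I. Introduction

The magnetization of a ferrofluid needs a finite time $\tau$ to adjust to a change of the local field or of the flow. The resulting lag dissipates energy and gives rise to additional stresses, of which the field dependent viscosity is the best known consequence [1].

Two descriptions of this magneto-dissipation have long been in use. Shliomis [2] considers the rotation of the suspended grains and obtains a relaxation equation in which the flow acts on the magnetization through its vorticity. Liu [3] adds dissipative fields to the macroscopic Maxwell equations. In his theory an irrotational flow also disturbs the magnetic equilibrium.

Müller and Engel [4] examined two setups that might distinguish these descriptions. A resting layer in an oscillating oblique field tests the stress tensors. To test the constitutive equations they proposed surface waves, whose flow is nearly irrotational. For a normal field and $\omega\tau\ll1$ they extended the known dispersion relations [5–7] by magneto-dissipative terms. The two damping rates differed by less than 4%, which they judged too little for an experiment.

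Müller and Liu [8] later derived a general ferrofluid dynamics in which the coupling to straining flow has a free coefficient $\lambda$. This coefficient has been studied in Couette flow [9] and in kinetic theory [10], and it enters the damping of sound [11]. At free surfaces, relaxation effects have been investigated in alternating and rotating fields [12,13]. The work closest to ours is that of Mekhonoshin and Lange [14], who included relaxation, particle chains and finite depth in the Faraday problem for a horizontal field. They evaluated the surface response numerically. We know of no closed solution for finite $\omega\tau$ and general field direction, and of no surface wave observable on which the two theories disagree in sign.

The present paper supplies both. Section II casts the two theories in a common form. Section III gives the exact dispersion relation and compares it with Ref. [4]. Section IV treats the magnetic field in the air above the wave and derives the sign test. The solution of the boundary value problem is carried out in the appendix.

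## II. Equations of motion

### A. Field equations

An incompressible, non-conducting ferrofluid of density $\rho$ and viscosity $\eta=\rho\nu$ obeys

$$
\nabla\cdot\mathbf v=0,\qquad \rho(\partial_t+\mathbf v\cdot\nabla)v_i=\partial_j\Pi_{ij}+\rho g_i,\qquad \nabla\times\mathbf H=0,\qquad \nabla\cdot\mathbf B=0, \tag{1}
$$

with $\mathbf B=\mu_0(\mathbf H+\mathbf M)$. As in Ref. [4] we assume a linear equilibrium magnetization $\chi\mathbf H$, and we write $\mu_r=1+\chi$. The relaxation equation and the stress tensor of Ref. [8] then read

$$
(\partial_t+\mathbf v\cdot\nabla)\mathbf M=\lambda_+(\mathbf M\cdot\nabla)\mathbf v+\lambda_-M_j\nabla v_j-\frac{\chi}{\tau}\mathbf F, \tag{2}
$$

$$
\Pi_{ij}=-\Big(p+\frac{\mu_0}{2}H^2\Big)\delta_{ij}+H_iB_j+\eta(\partial_iv_j+\partial_jv_i)+\mu_0(\lambda_+F_iM_j+\lambda_-M_iF_j). \tag{3}
$$

Here $\mathbf F=\mathbf M/\chi-\mathbf H$ and $\lambda_\pm=(\lambda\pm1)/2$. The coefficient $\lambda$ is called $\lambda_2$ in Ref. [8]. Further isotropic stresses are absorbed in $p$, which is permissible for an incompressible fluid. The magnetic dissipation per unit volume is $\mu_0\chi F^2/\tau$.

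### B. Linear response and the two theories

Consider a fluid at rest with uniform magnetization $\mathbf M_0$. We denote the perturbations of $\mathbf H,\mathbf M,\mathbf F$ by $\mathbf h,\mathbf m,\mathbf f\propto e^{-i\omega t}$ and introduce the displacement $\boldsymbol\xi$ by $\mathbf v=-i\omega\boldsymbol\xi$. Equation (2) gives

$$
\mathbf m=\chi_\omega\mathbf h+r\,\mathbf a,\qquad \mathbf f=r\Big(\frac{\mathbf a}{\chi}-\mathbf h\Big),\qquad r=1-\frac{\chi_\omega}{\chi}, \tag{4}
$$

$$
\mathbf a=\lambda_+(\mathbf M_0\cdot\nabla)\boldsymbol\xi+\lambda_-\nabla(\mathbf M_0\cdot\boldsymbol\xi), \tag{5}
$$

with the Debye susceptibility $\chi_\omega=\chi/(1-i\omega\tau)$. In what follows we allow $\chi_\omega=\chi'+i\chi''$ to be any function with $\chi''>0$ for $\omega>0$, and we put $\mu_\omega=1+\chi_\omega$. This covers three cases of interest.

(i) For $\lambda=0$, Eqs. (2) and (3) are those of the mesoscopic theory. Its low frequency form, used in Ref. [4], has $\chi_\omega=\chi(1+i\omega\tau)$.

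(ii) The hydrodynamic theory sets $\mathbf H=\mathbf B/(\mu_0\mu_r)+\mathbf H^D$, where

$$
\mu_0\mathbf H^D=\alpha[\partial_t\mathbf B+(\mathbf v\cdot\nabla)\mathbf B-(\mathbf B\cdot\nabla)\mathbf v],
$$

and its magneto-dissipative stress is $-H^D_iB_j$ [3,4]. Linearization gives Eq. (4) with $\lambda=1$ and $\mu_\omega=\mu_r/(1-i\omega\alpha\mu_r)$. Since $\mathbf H^D=-\chi\mathbf F/\mu_r$, the stress becomes $\mu_0f_iM_{0j}$, in agreement with Eq. (3). For $\alpha=\tau\chi/\mu_r^2$ this susceptibility coincides with the Debye form to first order in $\omega\tau$.

(iii) A polydisperse fluid may be modeled by several fractions with parameters $\chi_j,\tau_j$ and a common $\lambda$. Each obeys Eq. (2) and contributes its own term to Eq. (3). Summation gives the same linear equations with $\chi_\omega=\sum_j\chi_j/(1-i\omega\tau_j)$.

## III. Surface waves with magneto-dissipation

### A. The motionless state and the linearized problem

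The fluid fills the half space $z<0$ and has surface tension $\gamma$. Quantities in the air carry the superscript $(2)$. A uniform external field produces the magnetization $\mathbf M_0=M_0\mathbf e=(M_x,M_y,M_z)$, where the unit vector $\mathbf e$ is arbitrary. All perturbations are proportional to $e^{i(kx-\omega t)}$ with $k>0$, and the surface deflection is $\zeta=\xi_z(0)$.

The Maxwell stress yields the bulk force $\mu_0\nabla(\mathbf M_0\cdot\mathbf h)$, which we include in the pressure $P=\delta p-\mu_0\mathbf M_0\cdot\mathbf h$. The momentum balance becomes

$$
-\rho\omega^2\xi_i=-\partial_iP+\partial_j\sigma_{ij},\qquad
\sigma_{ij}=-i\omega\eta(\partial_i\xi_j+\partial_j\xi_i)+\mu_0(\lambda_+f_iM_{0j}+\lambda_-M_{0i}f_j). \tag{6}
$$

At a surface with normal $\mathbf n$, the jump of the Maxwell stress is the normal traction $\mu_0(\mathbf M\cdot\mathbf n)^2/2$. The stress conditions at $z=0$ are therefore $\sigma_{xz}=\sigma_{yz}=0$ and

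$$
-P+\sigma_{zz}=-(\rho g+\gamma k^2)\zeta+\mu_0\big[\mathbf M_0\cdot\mathbf h+M_z(m_z-M_x\partial_x\zeta)\big]+P_{ext}. \tag{7}
$$

The external normal traction $P_{ext}$ sustains the wave. It may represent a modulated air pressure, or one Fourier component of the forcing in a vertically vibrated container.

We write $\mathbf h=-\nabla\psi$ and $\mathbf h^{(2)}=-\nabla\psi^{(2)}$ with $\psi^{(2)}=Qe^{-kz}$. Then $\nabla\cdot(\mathbf h+\mathbf m)=0$ in the fluid, and at $z=0$

$$
\psi^{(2)}-\psi=M_z\zeta,\qquad h^{(2)}_z=h_z+m_z-M_x\partial_x\zeta. \tag{8}
$$

The amplitude $Q$ describes the stray field of the wave.

### B. The dispersion relation

The result is conveniently expressed in terms of

$$
\lambda_c=\frac{\chi}{2+\chi},\qquad \Lambda=\lambda-\lambda_c,\qquad N=e_z+ie_x,\qquad s=-\frac{i\omega}{\nu k^2}, \tag{9}
$$

and three dimensionless complex viscosities,

$$
\kappa_0=\frac{2+\chi}{2+\chi_\omega}\,\kappa_\omega,\qquad \kappa_1=\lambda_+^2\kappa_\omega,\qquad \kappa_2=\lambda_-^2\frac{\mu_r}{\mu_\omega}\,\kappa_\omega,\qquad
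\kappa_\omega=\frac{i\mu_0M_0^2\,r}{\chi\eta\omega}. \tag{10}
$$

For Debye relaxation $\kappa_\omega=\kappa/(1-i\omega\tau)$, where $\kappa=\mu_0\tau M_0^2/(\chi\eta)$ is the perturbation parameter of Ref. [4].

The appendix shows that the surface responds according to $\mathcal D\,\zeta=-kP_{ext}/\rho$, with

$$
\mathcal D(k,\omega)=\omega^2-\omega_0^2+4i\omega\nu k^2\,\Gamma,\qquad
\omega_0^2=gk+\frac{\gamma k^3}{\rho}+\frac{\mu_0k^2}{\rho}\,\frac{M_x^2-\mu_rM_z^2}{2+\chi}. \tag{11}
$$

Here $\omega_0$ is the familiar inviscid frequency [1,5]. Free waves are the zeros of $\mathcal D$, continued to complex $\omega$.

If the field lies in the plane of the wave motion, $\mathbf e=(\sin\theta,0,\cos\theta)$, we find

$$
\boxed{\;4\Gamma=\frac{(4+\kappa_0\Lambda^2)\,\Delta+\kappa_0\,(1+\lambda_c^2+2\lambda_c\cos2\theta)}{\Theta}\;} \tag{12}
$$

where

$$
\begin{aligned}
\Delta^2&=(1+\kappa_1)(1+\kappa_2)+s\,(1+\kappa_1\cos^2\theta+\kappa_2\sin^2\theta),\qquad \operatorname{Re}\Delta>0,\\
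\Theta&=1+\Delta+\kappa_0w,\qquad w=\lambda_+^2\cos^2\theta+\lambda_-^2\sin^2\theta .
\end{aligned} \tag{13}
$$

For a general field direction a second square root appears. We define

$$
\begin{aligned}
G_1&=1+\kappa_1e_z^2, & \Delta_1^2&=sG_1+1+\kappa_1(1-e_y^2),\\
G_2&=G_1+\kappa_2(1-e_z^2), & \Delta_2^2&=sG_2+(1+\kappa_2)\big[1+\kappa_1(1-e_y^2)+\kappa_2e_y^2\big],
\end{aligned} \tag{14}
$$

with $\operatorname{Re}\Delta_j>0$, and

$$
q_1=\frac{\Delta_1-i\kappa_1e_xe_z}{G_1},\qquad q_1'=\frac{\Delta_1+i\kappa_1e_xe_z}{G_1}.
$$

We also need the row vectors $\mathsf j=(1,0)$ and $\ell=(\lambda_+e_z+i\lambda_-e_x,\,-\lambda_-e_y)$, and the $2\times2$ matrix

$$
\mathsf Z=\Delta_1\mathsf 1+\frac{\kappa_2G_1}{\Delta_1+\Delta_2+\kappa_2e_y^2}
\begin{pmatrix} ie_xq_1'-e_z\\ e_y(q_1'-1)\end{pmatrix}
\big(-ie_xq_1-e_z,\;\; e_y(q_1-1)\big). \tag{15}
$$

Then

$$
4\Gamma=4+\kappa_0\Lambda^2|N|^2-(2\mathsf j+\kappa_0\Lambda N^*\ell)\,\mathsf K^{-1}(2\mathsf j^T+\kappa_0\Lambda N\ell^\dagger),\qquad
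\mathsf K=\mathsf Z+\mathsf j^T\mathsf j+\kappa_0\ell^\dagger\ell . \tag{16}
$$

No expansion in $\kappa$, $\omega\tau$ or $\nu$ is involved in Eqs. (12) and (16).

Reversing $e_x$ transposes $\mathsf K$ and interchanges the two vectors in Eq. (16). Reversing $e_y$ changes the sign of all second components. Both operations leave $\Gamma$ unchanged. Waves running in opposite directions thus have the same dispersion and damping, even in an oblique field.

### C. Damping rate and comparison with earlier results

Without magneto-dissipation $\Delta=q/k$, where $q=\sqrt{k^2-i\omega/\nu}$. Equation (12) then gives $\Gamma=q/(q+k)$, which is the known viscous result [6,7].

For weakly damped waves, $|s|\to\infty$ at fixed $\kappa_j$, the last term of Eq. (16) is $O(|s|^{-1/2})$. With $\omega=\omega'+i\omega''$ the decay rate is

$$
-\omega''=2\nu k^2\Big[1+\tfrac14\Lambda^2(1-e_y^2)\operatorname{Re}\kappa_0+O(|s|^{-1/2})\Big]. \tag{17}
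$$

The magnetic part of this rate is

$$
\frac{\mu_0k^2(M_x^2+M_z^2)}{2\rho\,\omega_0}\;\frac{[(2+\chi)\lambda-\chi]^2}{\chi^2}\;\frac{\chi''}{|2+\chi_\omega|^2}, \tag{18}
$$

evaluated at $\omega_0$.

The factor $\Lambda^2$ has a simple origin. A potential wave strains the fluid and thereby changes the magnetization by an amount proportional to $\lambda$. The undulated surface changes the equilibrium magnetization by a field of the same shape, proportional to $\lambda_c$. Only the difference of the two has to relax, and the dissipation is quadratic in it. A similar square governs the damping of sound [11].

For $\theta=0$ and $\omega\tau\to0$, Eq. (12) reproduces both dispersion relations of Ref. [4] in the limit $\chi\to0$ at fixed $\kappa$. For finite $\chi$ it differs from both:

- The mesoscopic relation of Ref. [4] is obtained if $\partial_t\mathbf h$ is dropped from the linearized relaxation equation.
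- The hydrodynamic relation of Ref. [4] is obtained if the non-equilibrium part of $Q$ is dropped from the traction in Eq. (7).

Each of these terms is of first order in $\omega\tau$, like those that were retained. Either omission replaces $\Lambda^2$ in Eq. (17) by $\lambda\Lambda$. That expression would be negative for $0<\lambda<\lambda_c$ and so cannot represent the dissipation.

It follows that the $\nu^{3/2}$ scaling reported in Ref. [4] for the mesoscopic theory does not hold at finite $\chi$. Both theories predict bulk damping, and at low frequency the hydrodynamic value is $4/\chi^2$ times the mesoscopic one. The damping nevertheless remains a poor test. It determines only $|\Lambda|$, and for $\chi=0.8$ and $\kappa=0.06$ the magnetic term in Eq. (17) is below 1% in both theories.

## IV. Stray field of a standing wave in an oblique field

### A. Sense of rotation

The non-equilibrium magnetization is linear in $\Lambda$, and it can be observed through the field in the air. We take $\mathbf e=(\sin\theta,0,\cos\theta)$, a field below the Rosensweig threshold, and a wave sustained at real $\omega>0$. The appendix gives $Q=M_0\zeta\,T(\theta)$ with

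$$
T(\theta)=\Big(\frac12-\frac{\Psi}{\Theta}\Big)\big(\lambda_ce^{i\theta}+e^{-i\theta}\big)+\Lambda\,\frac{\Psi\Delta}{\Theta}\,e^{i\theta},\qquad \Psi=\frac{r}{2+\chi_\omega}. \tag{19}
$$

By reflection, a wave running towards negative $x$ has the transfer function $T(-\theta)$.

Since $\mathcal D$ is even in $\theta$, a standing traction produces a standing wave $\zeta=\zeta_0\cos kx\cos\omega t$. Adding the real fields of its two running components gives

$$
h_z^{(2)}+ih_x^{(2)}=\tfrac12kM_0\zeta_0\,e^{-kz}\Big[T(\theta)\,e^{i(kx-\omega t)}+T(-\theta)^*e^{i(kx+\omega t)}\Big]. \tag{20}
$$

Each running wave carries a circularly polarized field whose handedness is tied to its direction, as is well known for spin waves [15]. At every point above the surface the sum traces an ellipse with the signed axis ratio

$$
\varepsilon=\frac{|T(\theta)|-|T(-\theta)|}{|T(\theta)|+|T(-\theta)|}. \tag{21}
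$$

For $\varepsilon>0$ the vector $\mathbf h^{(2)}$ turns from the positive $x$ axis towards the positive $z$ axis. Without magneto-dissipation $\Psi=0$, and the polarization is linear at any viscosity.

To find the sign of $\varepsilon$, note that $\Psi$, $\Delta$ and $\Theta$ are even in $\theta$. Only the cross term of Eq. (19) therefore contributes to the difference

$$
|T(\theta)|^2-|T(-\theta)|^2=-\frac{2\Lambda\sin2\theta}{|\Theta|^2}\operatorname{Im}\big[\Psi\Delta\,(\Theta-2\Psi)^*\big]. \tag{22}
$$

We insert $\Theta-2\Psi=\Delta+(1-2\Psi)+\kappa_0w$. With $R=(2+\chi)/(\chi^2|2+\chi_\omega|^2)$ the definitions give

$$
\operatorname{Im}\Psi=-R\chi\chi'',\qquad
\Psi(1-2\Psi)^*=R\,(\chi\chi'-|\chi_\omega|^2-i\chi\chi''),\qquad
\Psi\kappa_0^*=-iR\,\frac{\mu_0M_0^2}{\chi\eta\omega}|\chi-\chi_\omega|^2 .
$$

Hence

$$
|T(\theta)|^2-|T(-\theta)|^2=\frac{2R\,\Xi}{|\Theta|^2}\,\Lambda\sin2\theta, \tag{23}
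$$

$$
\Xi=\chi\chi''\big(|\Delta|^2+\operatorname{Re}\Delta\big)-\big(\chi\chi'-|\chi_\omega|^2\big)\operatorname{Im}\Delta+\frac{\mu_0M_0^2w}{\chi\eta\omega}\,|\chi-\chi_\omega|^2\operatorname{Re}\Delta . \tag{24}
$$

The appendix shows that $\operatorname{Re}\Delta\ge1$. The last term of $\Xi$ is thus non-negative, and

$$
|\Delta|^2+\operatorname{Re}\Delta\ge2+(\operatorname{Im}\Delta)^2\ge2\sqrt2\,|\operatorname{Im}\Delta| .
$$

Consequently $\Xi>0$ whenever

$$
\big|\chi\chi'-|\chi_\omega|^2\big|<2\sqrt2\,\chi\chi'' . \tag{25}
$$

Under this condition we obtain, for all wavenumbers, viscosities and values of $\kappa$,

$$
\boxed{\;\operatorname{sign}\varepsilon=\operatorname{sign}\Big[\Big(\lambda-\frac{\chi}{2+\chi}\Big)\sin2\theta\Big]\;} \tag{26}
$$

Condition (25) involves only the susceptibility, which can be measured separately. It is met in the following cases.

(i) For Debye relaxation its left side vanishes, so Eq. (26) holds at every frequency. With $\Omega=2\omega\tau/(2+\chi)$, Eq. (23) takes the form

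$$
|T(\theta)|^2-|T(-\theta)|^2=\Lambda\sin2\theta\;\frac{\Omega}{1+\Omega^2}\;\frac{|\Delta|^2+(1+\kappa w)\operatorname{Re}\Delta}{|\Theta|^2}. \tag{27}
$$

(ii) For the low frequency form of the mesoscopic theory it reads $\omega\tau<2\sqrt2$. For the hydrodynamic theory in its original form it reads $\omega\tau<2\sqrt2\,\mu_r$. Both ranges extend well beyond the regime $\omega\tau\ll1$ for which these forms are intended.

For a polydisperse fluid there is a second sufficient condition. The Cauchy–Schwarz inequality gives $\chi\chi'\ge|\chi_\omega|^2$, so that $\Xi>0$ whenever $\operatorname{Im}\Delta\le0$. This is the case in weak fields, where $\Delta\to q/k$, however broad the spectrum of relaxation times.

For every $\chi>0$ the value $\lambda_c$ lies strictly between 0 and 1. If the field is tilted towards positive $x$, the stray field therefore turns from $x$ to $z$ in the hydrodynamic theory and from $z$ to $x$ in the mesoscopic theory.

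### B. Size of the effect

Let $\theta_{ext}$ be the angle between the external field and the vertical, so that $\tan\theta=\mu_r\tan\theta_{ext}$. For $\kappa\to0$ and to first order in $\omega\tau$, Eqs. (21) and (27) give

$$
\varepsilon=\frac{(2+\chi)\lambda-\chi}{2(1+\chi)}\;\omega\tau\,\sin2\theta_{ext}\;\operatorname{Re}\frac{q}{q+k}. \tag{28}
$$

The last factor lies between $1/2$ and $1$. Unlike the magnetic damping, the ellipticity does not vanish as the field is reduced. It is also linear in $\lambda$, so its measurement determines this coefficient. The hydrodynamic prediction is $-2/\chi$ times the mesoscopic one. In the same limit the major semi-axis of the ellipse is $\lambda_cH_{ext}\,k\zeta_0e^{-kz}$.

For the fluid APG J12 considered in Ref. [4], $\chi=0.8$, $\nu=3.6\times10^{-5}\,\mathrm{m^2/s}$ and $\tau=3.8\times10^{-5}\,\mathrm s$. We choose the capillary wavenumber $k=566\,\mathrm m^{-1}$, $\omega=105\,\mathrm s^{-1}$ and $\theta_{ext}=45^\circ$. The last factor in Eq. (28) is then $0.78$, and

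$$
\varepsilon^{mes}\approx-0.7\times10^{-3},\qquad \varepsilon^{hyd}\approx+1.7\times10^{-3}.
$$

For $\mu_0H_{ext}=5\,\mathrm{mT}$, $k\zeta_0=0.05$ and $kz=1$, the major semi-axis is about $26\,\mu\mathrm T$. The minor semi-axes are about $18\,\mathrm{nT}$ and $45\,\mathrm{nT}$, respectively.

Slower fluids give a larger effect. With $\chi=1.1$ and $\tau=0.55\,\mathrm{ms}$, as quoted for APG 933 in Ref. [11], the same frequency and angle give $\varepsilon^{mes}$ between $-0.8\%$ and $-1.5\%$ and $\varepsilon^{hyd}$ between $1.4\%$ and $2.8\%$.

## V. Summary and discussion

We have solved the linear problem of surface waves on a ferrofluid with relaxing magnetization. The dispersion relation (11), (16) holds for any field direction, viscosity and dynamic susceptibility. It contains the mesoscopic and the hydrodynamic theory as special cases. The magnetic damping of weakly damped waves is proportional to $(\lambda-\lambda_c)^2$, which corrects both results of Müller and Engel.

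Their conclusion that the damping can hardly separate the theories still stands. Surface waves nevertheless provide a qualitative test, because the sense of rotation of the stray field is opposite in the two theories. Under condition (25) this prediction does not depend on the values of $\eta$, $\gamma$ or $\tau$. It concerns the relative phase of two field components at a single point.

An experiment must control the balance of the two running waves, since unequal amplitudes also make the field elliptical. The surface deflection should therefore be monitored. The magneto-dissipative signal can be recognized by its change of sign when the tilt is reversed.

The calculation assumes small amplitudes, infinite depth, a clean surface and a linear magnetization curve. Saturation and finite depth, which Ref. [14] treats numerically for a horizontal field, are not included. In a real fluid the curvature of the magnetization curve will modify the terms of higher order in the field. It does not affect Eqs. (18) and (28), which are of leading order.

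## Appendix

We choose the unit of length such that $k=1$ and take $\omega>0$. The derivation extends to complex $\omega$ by analytic continuation. We use the scalar product $\langle\mathbf A,\mathbf A'\rangle=\int_{-\infty}^0\mathbf A^*\cdot\mathbf A'\,dz$ and the harmonic function $E=e^{ix+z}$, for which $\langle\nabla E,\nabla E\rangle=1$. The factor $e^{ix}$ is omitted in surface values.

### A. The magnetic fields

By Eq. (8), the magnetic traction in Eq. (7) equals

$$
\mu_0\,(M_0N^*Q+iM_xM_z\zeta). \tag{A1}
$$

For $r=0$ the magnetic problem is solved by

$$
\mathbf h_{eq}=\frac{M_0N\zeta}{2+\chi}\nabla E,\qquad Q_{eq}=\tfrac12M_0\zeta\,(\lambda_cN+N^*). \tag{A2}
$$

Inserting $Q_{eq}$ in (A1) gives the magnetic term of $\omega_0^2$ in Eq. (11).

For general $r$ we put $\mathbf h=\mathbf h_{eq}+\mathbf h'$, $Q=Q_{eq}+Q'$ and $\mathbf c=\mathbf a-\chi\mathbf h_{eq}$. Equation (4) becomes

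$$
\mathbf m-\chi\mathbf h_{eq}=\chi_\omega\mathbf h'+r\mathbf c,\qquad \mathbf f=r(\mathbf c/\chi-\mathbf h').
$$

The field $\mu_\omega\mathbf h'+r\mathbf c$ must be solenoidal. At $z=0$ both its normal component and the potential of $\mathbf h'$ must equal $Q'$.

Integration by parts shows that three classes of fields are mutually orthogonal: multiples of $\nabla E$, solenoidal fields with vanishing normal component at $z=0$, and gradients of functions that vanish at $z=0$. The component of a solenoidal field $\mathbf A$ along $\nabla E$ is $A_z(0)$, and that of a gradient $\nabla Y$ is $Y(0)$.

With $Y=\mathbf M_0\cdot\boldsymbol\xi$ and $\mathbf A=(\mathbf M_0\cdot\nabla)\boldsymbol\xi$, we accordingly decompose

$$
\mathbf c=S\,\nabla E+\lambda_+\mathbf c_1+\lambda_-\mathbf c_2, \tag{A3}
$$

where

$$
\mathbf c_1=\mathbf A-A_z(0)\nabla E,\qquad \mathbf c_2=\nabla[Y-Y(0)E],\qquad S=\lambda_+A_z(0)+\lambda_-Y(0)-\lambda_cM_0N\zeta .
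$$

The conditions on $\mathbf h'$ are met by

$$
\mathbf h'=-Q'\nabla E-\frac{r\lambda_-}{\mu_\omega}\mathbf c_2,\qquad Q'=\frac{rS}{2+\chi_\omega}=\Psi S . \tag{A4}
$$

Indeed, $\mu_\omega\mathbf h'+r\mathbf c=(rS-\mu_\omega Q')\nabla E+r\lambda_+\mathbf c_1$ is solenoidal and has the normal component $Q'$ at the surface. Using $r\chi=\chi-\chi_\omega$ we obtain

$$
\mathbf f=\frac r\chi\Big[\frac{2+\chi}{2+\chi_\omega}S\,\nabla E+\lambda_+\mathbf c_1+\lambda_-\frac{\mu_r}{\mu_\omega}\mathbf c_2\Big],\qquad \lambda_c\langle\nabla E,\mathbf f\rangle=Q'. \tag{A5}
$$

### B. The momentum balance

Let $\tilde{\boldsymbol\xi}$ be an arbitrary decaying solenoidal test field. A tilde marks quantities formed from it. We take the scalar product of Eq. (6) with $\tilde{\boldsymbol\xi}$, integrate by parts and use the stress conditions.

The magneto-dissipative stress contributes $\mu_0\langle\tilde{\mathbf a},\mathbf f\rangle$. The part of (A1) due to $Q'$ contributes $-\mu_0M_0N^*\tilde\zeta^*Q'$, which by (A5) equals $-\mu_0\langle\chi\tilde{\mathbf h}_{eq},\mathbf f\rangle$. The two terms combine, and the problem is equivalent to

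$$
-\rho\omega^2\langle\tilde{\boldsymbol\xi},\boldsymbol\xi\rangle-i\omega\eta W+\mu_0\langle\tilde{\mathbf c},\mathbf f\rangle+\rho\omega_0^2\,\tilde\zeta^*\zeta=\tilde\zeta^*P_{ext}, \tag{A6}
$$

where $W=\langle\partial_j\tilde\xi_i,\,\partial_j\xi_i+\partial_i\xi_j\rangle$.

We now introduce the two-component field $u=(\xi_z+i\xi_x,\ \xi_y)^T$, which vanishes for a potential wave. Incompressibility gives $\xi_x=i\partial\xi_z$ and $u_1=(1-\partial)\xi_z$, where $\partial=\partial_z$. Conversely,

$$
\xi_z=e^z\Big[\zeta+\int_z^0u_1(z')e^{-z'}dz'\Big].
$$

Hence $\zeta$ and $u(z)$ are independent and unconstrained.

From $\tilde\xi_z^*\xi_z+\partial\tilde\xi_z^*\,\partial\xi_z=\tilde u_1^*u_1+\partial(\tilde\xi_z^*\xi_z)$ it follows that

$$
\langle\tilde{\boldsymbol\xi},\boldsymbol\xi\rangle=\tilde\zeta^*\zeta+\langle\tilde u,u\rangle . \tag{A7}
$$

The same identity applies to all derivatives of $\boldsymbol\xi$, since they are solenoidal too. Let $U=\partial\xi_z(0)=\zeta-u_1(0)$. Then

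$$
\langle\partial_j\tilde\xi_i,\partial_j\xi_i\rangle=\tilde\zeta^*\zeta+\tilde U^*U+\langle\nabla\tilde u,\nabla u\rangle,\qquad
\langle\partial_j\tilde\xi_i,\partial_i\xi_j\rangle=\tilde U^*\zeta+\tilde\zeta^*U ,
$$

where the second integrand is a divergence. For the gradient part of $\mathbf c$ we have $\langle\tilde{\mathbf c}_2,\mathbf c_2\rangle=\langle(\partial-1)\tilde Y,(\partial-1)Y\rangle$, and $(\partial-1)Y=M_0V(\partial)u$ with the row vector

$$
V(q)=\big(-e_z-ie_xq,\;\;e_y(q-1)\big).
$$

With $\partial_e=ie_x+e_z\partial$ we thus find

$$
\begin{aligned}
W&=[2\tilde\zeta-\tilde u_1(0)]^*[2\zeta-u_1(0)]+\langle\nabla\tilde u,\nabla u\rangle,\\
\langle\tilde{\mathbf c}_1,\mathbf c_1\rangle&=M_0^2\langle\partial_e\tilde u,\partial_eu\rangle,\qquad
\langle\tilde{\mathbf c}_2,\mathbf c_2\rangle=M_0^2\langle V\tilde u,Vu\rangle .
\end{aligned} \tag{A8}
$$

Furthermore $A_z(0)=M_0[N\zeta-e_zu_1(0)]$ and $Y(0)=M_0[N\zeta-ie_xu_1(0)+e_yu_2(0)]$, so that

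$$
S=M_0\,[\Lambda N\zeta-\ell\,u(0)]. \tag{A9}
$$

Dividing (A6) by $-i\omega\eta$ gives

$$
[2\tilde\zeta-\tilde u_1(0)]^*[2\zeta-u_1(0)]+\kappa_0\frac{\tilde S^*S}{M_0^2}+\mathcal B(\tilde u,u)=\frac{P_{ext}+\rho(\omega^2-\omega_0^2)\zeta}{-i\omega\eta}\,\tilde\zeta^*, \tag{A10}
$$

$$
\mathcal B(\tilde u,u)=s\langle\tilde u,u\rangle+\langle\nabla\tilde u,\nabla u\rangle+\kappa_1\langle\partial_e\tilde u,\partial_eu\rangle+\kappa_2\langle V\tilde u,Vu\rangle . \tag{A11}
$$

All $\kappa_j$ have non-negative real parts. This follows from $\operatorname{Re}[i(\chi-\chi_\omega)]=\chi''$ and

$$
\operatorname{Re}\frac{i(\chi-\chi_\omega)}{b+\chi_\omega}=\frac{(b+\chi)\chi''}{|b+\chi_\omega|^2},\qquad b=1,2 .
$$

Since $s$ is imaginary,

$$
\operatorname{Re}\mathcal B(u,u)\ge\langle\nabla u,\nabla u\rangle=\int_{-\infty}^0\big(|u|^2+|\partial u|^2\big)dz\ge|u(0)|^2 . \tag{A12}
$$

The bulk problem with prescribed $u(0)$ therefore has a unique solution, which depends continuously on the parameters.

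### C. The vortical layer

It remains to express $\mathcal B$ through surface values, in the manner of the surface impedance method of anisotropic elasticity [16]. Write $V(q)=V_0+qV_1$ and $\bar V(q)=V_0^\dagger-qV_1^\dagger$, and let $J_1=i\kappa_1e_xe_z$. Test fields vanishing at the surface give

$$
[L(\partial)+\kappa_2\bar V(\partial)V(\partial)]\,u=0, \tag{A13}
$$

$$
L(q)=s+1-q^2-\kappa_1(ie_x+e_zq)^2=-G_1(q-q_1)(q+q_1').
$$

For a solution of (A13), integration by parts leaves $\mathcal B=\tilde u(0)^\dagger\,\mathsf t$ with

$$
\mathsf t=\big[(G_1\partial+J_1)u+\kappa_2V_1^\dagger\,Vu\big]_{z=0}. \tag{A14}
$$

The determinant of the system (A13) is $L\,L_2$, where

$$
L_2(q)=L+\kappa_2V\bar V=s+(1+\kappa_2)(1-q^2)-(\kappa_1-\kappa_2)(ie_x+e_zq)^2 .
$$

Both $L$ and $L_2$ have positive real part for imaginary $q$, and their leading coefficients $-G_j$ never vanish. As the $\kappa_j$ are scaled up from zero, each polynomial therefore keeps exactly one root with $\operatorname{Re}q>0$. These roots $q_1$ and $q_2$ satisfy $G_jq_j+J_j=\Delta_j$, with $J_2=i(\kappa_1-\kappa_2)e_xe_z$ and $\Delta_j^2$ as in Eq. (14).

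To fix the branch, put $\phi=e^{ix+q_2z}$. Integration by parts gives

$$
\Delta_2=\int_{-\infty}^0\Big[s|\phi|^2+|\nabla\phi|^2+\kappa_1|\partial_e\phi|^2+\kappa_2\big(|\nabla\phi|^2-|\partial_e\phi|^2\big)\Big]dz .
$$

The same formula with $q_1$ and without the last term gives $\Delta_1$. As in (A12), it follows that $\operatorname{Re}\Delta_j\ge1$.

Suppose first that $\kappa_2\neq0$ and $q_1\ne q_2$. There are two decaying modes. The first is proportional to $e^{q_1z}$, satisfies $V(q_1)u=0$, and has $\mathsf t=\Delta_1u(0)$. The second is $u=\bar V(q_2)e^{q_2z}$. For this mode we insert $\kappa_2V(q_2)\bar V(q_2)=-L(q_2)$ in (A14) and find

$$
\mathsf t=\Delta_1u(0)+G_1(q_2-q_1)\,\bar V(-q_1'). \tag{A15}
$$

The amplitude of the second mode in a general solution is $V(q_1)u(0)/[V(q_1)\bar V(q_2)]$. Its denominator follows from $V(q_1)=V(q_2)-(q_2-q_1)V_1$:

$$
\begin{aligned}
\kappa_2V(q_1)\bar V(q_2)&=(q_2-q_1)\Big\{G_1(q_2+q_1')+\kappa_2\big[(1-e_z^2)q_2+e_y^2-ie_xe_z\big]\Big\}\\
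&=(q_2-q_1)\,(\Delta_1+\Delta_2+\kappa_2e_y^2).
\end{aligned} \tag{A16}
$$

The last factor has positive real part, so the two modes are independent. Equations (A15) and (A16) give $\mathsf t=\mathsf Z\,u(0)$ with $\mathsf Z$ as in Eq. (15). The excluded cases follow by continuity.

### D. The surface equations

Only $\tilde u(0)$ and $\tilde\zeta$ remain in (A10). Their coefficients yield

$$
\mathsf K\,u(0)=(2\mathsf j^T+\kappa_0\Lambda N\ell^\dagger)\,\zeta, \tag{A17}
$$

$$
(4+\kappa_0\Lambda^2|N|^2)\,\zeta-(2\mathsf j+\kappa_0\Lambda N^*\ell)\,u(0)=\frac{P_{ext}+\rho(\omega^2-\omega_0^2)\zeta}{-i\omega\eta}. \tag{A18}
$$

By (A12) the matrix $\mathsf K$ is invertible. Eliminating $u(0)$ and restoring $k$ gives Eqs. (11) and (16).

For large $|s|$ at fixed $\kappa_j$, the real and imaginary parts of (A11) together give

$$
|\mathcal B(u,u)|\ge C\big(\langle\nabla u,\nabla u\rangle+|s|\langle u,u\rangle\big)\ge C|s|^{1/2}|u(0)|^2,
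$$

with $C>0$ independent of $s$. Hence $\mathsf K^{-1}=O(|s|^{-1/2})$, as used in Eq. (17).

For $e_y=0$ the component $u_2$ decouples and vanishes. The form $\mathcal B$ for $u_1$ is then the scalar one belonging to $L_2$, so that $\mathsf Z_{11}=\Delta_2=\Delta$. In this case

$$
N=e^{i\theta},\qquad \ell_1=\tfrac12(\lambda e^{i\theta}+e^{-i\theta}),\qquad |\ell_1|^2=w,\qquad \mathsf K_{11}=\Theta .
$$

Equation (16) becomes

$$
4\Gamma=4+\kappa_0\Lambda^2-\frac{4+2\kappa_0\Lambda(\lambda+\cos2\theta)+\kappa_0^2\Lambda^2w}{\Theta},
$$

which is Eq. (12) because $4w=1+\lambda^2+2\lambda\cos2\theta$. Finally, (A9) and (A17) give

$$
\frac{S}{M_0\zeta}=\frac{(\Lambda\Delta-\lambda_c)e^{i\theta}-e^{-i\theta}}{\Theta},
$$

and $Q=Q_{eq}+\Psi S$ yields Eq. (19).
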